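\documentclass{amsproc}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\TF}{\operatorname{TF}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\TR}{\operatorname{TR}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Fp}{\mathbb{F}_p}
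\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\xto}{\xrightarrow}

\begin{document}

\title{On the $K$-theory of cones over smooth projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety over a perfect field $k$ of
characteristic $p>0$, and let $A$ be the coordinate ring of the cone
over $X$ defined by a sufficiently ample line bundle. We determine
the $K$-groups of $A$ relative to the vertex, in all degrees and
with no restriction on $p$ or on the dimension of $X$. They are sums
of groups of Witt vectors of finite length, and the multiplicities
are given explicitly by the Hilbert polynomials of the sheaves
$\Omega_X^j$. More generally, we treat cones over any regular local
base ring. Hesselholt's calculation for the coordinate axes is the
case where $X$ consists of two points.
\end{abstract}

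\maketitle

\section*{Introduction}

Let $k$ be a noetherian local ring, let $X$ be a smooth projective
$k$-scheme of pure relative dimension $n$, and let $L$ be an ample
line bundle on $X$. The cone over $X$ is the spectrum of the graded
ring
$$A = k \oplus \bigoplus_{m \geqslant 1} H^0(X,L^m),$$
and its vertex is defined by the ideal $I$ of elements of positive
degree. The group $K_q(A)$ is the sum of $K_q(k)$ and the relative
group $K_q(A,I)$. If $X$ consists of two points, then $A =
k[x,y]/(xy)$, and in characteristic $p$ the relative groups were
calculated by Hesselholt~\cite{axes}. Here we calculate them for
every $X$, provided that $L$ is sufficiently ample.

What we require of $L$ is the vanishing of certain coherent
cohomology groups, and we then call $L$ \emph{admissible}; see
Def.~\ref{admissible}. On every $X$ there is a line bundle $L_0$
such that $L$ is admissible whenever $L \otimes L_0^{-1}$ is ample.
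All ample line bundles on a projective space are admissible, and so
are all line bundles of degree at least $5$ on an elliptic curve.

Let $L$ be admissible, and let $p$ be a prime. We write $h_j(m)$ for
the rank of $H^0(X,\Omega_{X/k}^j \otimes L^m)$, with the
understanding that $h_j(m) = 0$ if $m$ is not an integer. Let
$\Hilb(t) = 1 + \sum_{m \geqslant 1} h_0(m)t^m$ be the Hilbert series
of $A$, let $\varphi$ be Euler's function, and define $\chi_m$ by
$$\sum_{m \geqslant 1} \chi_m t^m =
\sum_{m \geqslant 1}\sum_{j = 0}^n (-1)^j h_j(m)\,t^m -
\sum_{f \geqslant 1} \frac{\varphi(f)}{f}\log \Hilb(t^f).$$
We define numbers $c(e,j)$ for $1 \leqslant e \leqslant j$. For
$j > e$, we set
$$c(e,j) = h_j(e) - h_j(e/p),$$
which is zero if $j > n$. The numbers $c(m,m)$ are then determined
recursively by
$$\sum (-1)^j c(e,j) = \chi_m,$$
where the sum is over the pairs $e \leqslant j$ such that $m = p^ue$
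for some $u \geqslant 0$, and such that $j \geqslant m$ or $j \equiv
m \bmod 2$. It will turn out that all $c(e,j)$ are non-negative
integers. Finally, let $s(q,e)$ be the number of integers $u
\geqslant 0$ with $p^ue \leqslant q$.

\begin{bigthm}\label{main}Let $k$ be a perfect field of
characteristic $p > 0$, let $X$ be a smooth projective $k$-scheme of
pure dimension, and let $L$ be an admissible line bundle on $X$.
Then for every integer $q$,
$$K_q(A,I) \cong
\bigoplus_{\substack{1 \leqslant e \leqslant j \leqslant q \\
j \equiv q \bmod 2}} W_s(k)^{\oplus c(e,j)},$$
where $s = s(q,e)$ if $j \equiv pe \bmod 2$, and $s = s(j,e)$
otherwise.
\end{bigthm}

By the Riemann-Roch theorem, the groups $K_q(A,I)$ therefore depend
only on $k$ and on the Chern numbers of $(X,L)$. For a curve, they
depend only on the genus and the degree. For instance, they do not
distinguish an ordinary elliptic curve from a supersingular one. For
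$X = \mathbb{P}^n$ and $L = \cO(N)$, we obtain the $K$-groups of the
quotient singularity $\mathbb{A}^{n+1}/\mu_N$, where $\mu_N$ acts by
scalars, whether or not $p$ divides $N$. Thus for
$\mathbb{A}^3/\mu_3$ in characteristic $3$, the relative groups in
degrees $1$, $2$, $3$, and $4$ are
$$k^{8}, \qquad k^{21}, \qquad W_2(k)^{8} \oplus k^{104}, \qquad
k^{581}.$$

For $X$ a finite set of rational points, $A$ is the ring of the
coordinate axes in an affine space, and the groups in
Thm.~\ref{main} were found by Hesselholt~\cite{axes} and
Speirs~\cite{speirs}. These calculations rest on the fact that $A$ is
the algebra of a pointed monoid, as do those for truncated polynomial
algebras~\cite{hm2} and cuspidal curves~\cite{hn}. The group $K_1$
of the cone over a curve was studied by Srinivas~\cite{srinivas}. In
characteristic zero, Corti\~nas, Haesemeyer, Walker, and
Weibel~\cite{chww} described the $K$-groups of a cone, for any
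projective embedding of $X$, in terms of the cohomology of twisted
differential forms and the cyclic homology of $A$, and they evaluated
all the groups for the cone over a conic. In characteristic $p$, we
know of no earlier calculation of all the $K$-groups of a singular
normal cone. Our method also gives a closed formula in
characteristic zero; see Remark~\ref{charzero}.

We deduce Thm.~\ref{main} from a formula that holds in mixed
characteristic as well. As in~\cite{axes}, it is expressed in terms
of the groups
$$\TR_{q-\lambda}^{u+1}(k;p) =
\pi_q\big((T(k) \wedge S^{\lambda})^{C_{p^u}}\big),$$
where $T(k)$ is the topological Hochschild spectrum and $\lambda$ is
a complex representation of the circle group $\T$. Let $1 \leqslant
e \leqslant j$, let $b = s(j,e)$, and let $\varepsilon \in \{0,1\}$
be congruent to $j - pe$ modulo $2$. For $u \geqslant 0$, let
$\lambda = \lambda_u(e,j)$ be the sum of representations $\C(p^a)$
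with $0 \leqslant a < u$ that satisfies
$$\dim_{\R} \lambda^{C_{p^s}} =
\max\{0,\; p^{u-s}e - j - \varepsilon\}
\qquad (0 \leqslant s \leqslant u).$$
The right-hand side is even, since $p^{u-s}e > j$ forces $s < u$. If
$\varepsilon = 0$, we set
$$G_q(e,j) = \TR_{q-j-\lambda}^{u+1}(k;p,\Z_p).$$
If $\varepsilon = 1$, we let $G_q(e,j)$ be the homotopy group in
degree $q-j$ of the $p$-completed cofiber of the iterated
Verschiebung
$$V^b \colon (T(k) \wedge S^{\lambda})^{C_{p^{u-b}}} \to
(T(k) \wedge S^{\lambda})^{C_{p^u}}.$$
In both cases $u$ is taken to be large, and the group is then
independent of $u$. It does not depend on $X$ or $L$.

\begin{bigthm}\label{general}Let $k$ be a regular local ring with
residue field of characteristic $p > 0$, let $X$ be a smooth
projective $k$-scheme of pure relative dimension, and let $L$ be an
admissible line bundle on $X$. Then for every integer $q$,
$$K_q(A,I,\Z_p) \cong
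\bigoplus_{1 \leqslant e \leqslant j \leqslant q}
G_q(e,j)^{\oplus c(e,j)}.$$
If $k$ is an $\Fp$-algebra, then the left-hand side equals
$K_q(A,I)$.
\end{bigthm}

For regular $\Fp$-algebras, and in particular for imperfect fields,
we express the groups $G_q(e,j)$ by de~Rham-Witt forms in
Thm.~\ref{drw}. For $k = \Z_{(p)}$, the ranks and torsion orders of
the $\TR$-groups above are known from~\cite{agh}. The isomorphisms in
both theorems depend on choices.

The proof compares the cone with its resolution $Y = \Spec_X
\operatorname{Sym}(L)$. Let $E(m)$ be the part of weight $m$ of the
cofiber of $T(A) \to T(Y)$. We show that $E(m)$ is $m$-connective,
that the weight $m$ part of $T(A)$ is built from equivariant cells of
dimension less than $m$, and that the weight $m$ part of $T(Y)$ is a
wedge of cells. By a form of Schanuel's lemma, these facts and their
analogs for the geometric fixed points determine $E(m)$ up to
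standard summands, which we count by an Euler characteristic. We
never need to know the equations of $X$ or the attaching maps in
$T(A)$.

We call a spectrum or a complex $a$-connective if its homotopy groups
vanish in degrees less than $a$. Products of schemes are taken over
$k$, and $\kappa$ denotes the residue field of $k$. The part of
weight $m$ of a graded object is indicated by $(m)$.

\section{Hochschild homology}\label{sect:hh}

Let $\cI$ be the ideal of the diagonal in $X \times X$. For $m
\geqslant 1$, we index the factors of $X^m$ by $\Z/m\Z$ and consider
the perfect complex
$$\cI_m = \bigotimes_{a \in \Z/m\Z} \operatorname{pr}_{a,a+1}^*\cI.$$
Here and in the rest of this section, pull-backs and tensor products
are derived.

\begin{definition}\label{admissible}An ample line bundle $L$ on $X$
is \emph{admissible} if for all $i \geqslant 1$, $m \geqslant 1$, and
$j \geqslant 0$,

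(i) $H^i(X,\Omega_{X/k}^j \otimes L^m) = 0$, and

(ii) $H^i(X^m,\cI_m \otimes L^{\boxtimes m}) = 0$.
\end{definition}

Condition (ii) is a cyclic variant of a criterion of Inamdar and
Mehta for the Koszul property~\cite{im}. By (i), the $k$-modules
$H^0(X,\Omega_{X/k}^j \otimes L^m)$ are free and commute with base
change. The projection $\pi \colon Y \to X$ is affine, and for $m
\geqslant 1$ there are exact sequences
$$0 \to \Omega_{X/k}^j \otimes L^m \to (\pi_*\Omega_{Y/k}^j)(m) \to
\Omega_{X/k}^{j-1} \otimes L^m \to 0.$$
So the middle term has no higher cohomology, and the
Hochschild-Kostant-Rosenberg theorem shows that
\begin{equation}\label{hkr}
\HH_j(Y/k)(m) = H^0(Y,\Omega_{Y/k}^j)(m)
\end{equation}
is free of rank $h_j(m) + h_{j-1}(m)$. The aim of this section is the
following estimate.

\begin{prop}\label{connective}If $L$ is admissible and $m \geqslant
1$, then the cofiber of the map $\HH(A/k)(m) \to \HH(Y/k)(m)$ is
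$m$-connective.
\end{prop}

We first verify the claims about admissibility made in the
introduction.

\begin{lemma}\label{examples}(i) There is an ample line bundle $L_0$
on $X$ such that $L$ is admissible whenever $L \otimes L_0^{-1}$ is
ample. If $n = 0$, every $L$ is admissible.

(ii) The line bundle $\cO(N)$ on $\mathbb{P}_k^n$ is admissible for
all $N \geqslant 1$.

(iii) A line bundle of degree $\delta \geqslant 5$ on an elliptic
curve is admissible.
\end{lemma}

\begin{proof}(i) The case $n = 0$ is clear. In general, fix a very
ample line bundle $\cO(1)$, and choose a left resolution of $\cI$,
possibly infinite, whose term in degree $\alpha \geqslant 0$ is a
finite sum of copies of $\cO(-d_{\alpha}) \boxtimes
\cO(-d_{\alpha})$. Then $\cI_m \otimes L^{\boxtimes m}$ is
represented by a complex with terms indexed by the tuples
$(\alpha_a)_{a \in \Z/m\Z}$. Such a term sits in homological degree
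$\sum \alpha_a$, and it is a sum of external products whose $a$th
factor is $L(-d_{\alpha_{a-1}} - d_{\alpha_a})$. Let
$\gamma(\alpha,\beta) \geqslant 0$ be the least integer above which
the cohomology of $L(-d_{\alpha}-d_{\beta})$ vanishes. By the
K\"unneth formula, condition (ii) of Def.~\ref{admissible} holds if
\begin{equation}\label{inequality}
\sum_a \gamma(\alpha_{a-1},\alpha_a) \leqslant \sum_a \alpha_a
\end{equation}
for all tuples. We always have $\gamma \leqslant n$. Fujita's
vanishing theorem~\cite{fujita}, applied to finitely many sheaves on
the closed fiber, gives an ample $L_0$ such that, whenever $L \otimes
L_0^{-1}$ is ample, condition (i) holds and $\gamma(\alpha,\beta) =
0$ for $\alpha + \beta < 2n$. Then $\gamma(\alpha,\beta) \leqslant
(\alpha+\beta)/2$ for all $\alpha$ and $\beta$, and
(\ref{inequality}) follows.

(ii) Condition (i) holds by Bott's formula. For condition (ii), we
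argue as above with Beilinson's resolution, whose terms are
$\cO(-\alpha-1) \boxtimes \Omega^{\alpha+1}(\alpha+1)$ for $0
\leqslant \alpha < n$. The factors are now
$\Omega^{\alpha+1}(\alpha-\beta+N)$ with $0 \leqslant \alpha,\beta <
n$. By Bott's formula, such a sheaf has higher cohomology only if
$\beta = \alpha + N$, and then only in degree $\alpha + 1$. Hence
$\gamma(\alpha,\beta) \leqslant \beta$, which
implies~(\ref{inequality}).

(iii) Condition (i) is clear. The complex $\cI_m \otimes L^{\boxtimes
m}$ is a line bundle on the abelian scheme $X^m$, and its numerical
class corresponds to the quadratic form
$$\delta \sum x_a^2 - \sum (x_a - x_{a+1})^2 =
(\delta - 4)\sum x_a^2 + \sum (x_a + x_{a+1})^2.$$
So it is ample, and therefore it has no higher cohomology.
\end{proof}

For a differential graded $k$-algebra $C$ and a $C$-bimodule $M$, we
write $C\langle M \rangle$ for the tensor algebra, with $M$ in weight
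$1$. The standard two-term resolution of $C\langle M \rangle$ as a
bimodule over itself gives, for $m \geqslant 1$, a natural cofiber
sequence
\begin{equation}\label{tensor}
\HH(C/k;M^{\otimes_C m}) \to \HH(C/k;M^{\otimes_C m}) \to
\HH(C\langle M \rangle/k)(m).
\end{equation}
We shall identify the cofiber in Prop.~\ref{connective} with the
Hochschild homology of a tensor algebra. For the coordinate axes, the
relation to a tensor algebra is due to Land and
Tamme~\cite{lt2}. The algebra $\Lambda$ below is a gluing of the kind
used by Kuznetsov and Lunts~\cite{kl}.

\begin{proof}[Proof of Prop.~\ref{connective}]Let $\mathcal{G}$ be a
perfect complex that generates the derived category of $X$. Then
$\pi^*\mathcal{G}$ generates that of $Y$. The derived endomorphism
algebra of $\pi^*(\cO \oplus \mathcal{G})$ is
$$\Gamma = \bigoplus_{m \geqslant 0} \Gamma_m, \qquad
\Gamma_m = \RHom_X(\cO \oplus \mathcal{G},
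(\cO \oplus \mathcal{G}) \otimes L^m).$$
By Morita theory, $\Gamma \simeq \Gamma_0\langle \Gamma_1 \rangle$ and
$\HH(\Gamma/k) \simeq \HH(Y/k)$, compatibly with the weights. Let
$e_0$ and $e_1$ be the idempotents given by the summands $\cO$ and
$\mathcal{G}$, and put
$$B = e_1\Gamma_0e_1, \qquad C = ke_0 \oplus e_1\Gamma_0, \qquad
\Lambda = C \oplus \bigoplus_{m \geqslant 1}\Gamma_m.$$
Then $C \subset \Gamma_0$ and $\Lambda \subset \Gamma$ are
subalgebras. Condition (i) gives $e_0\Lambda e_0 \simeq A$, and the
map of the statement is induced by $e_0\Lambda e_0 \to \Lambda \to
\Gamma$.

Since $\mathcal{G}$ is a generator, $\Gamma_0 \simeq \Gamma_0e_1
\otimes_B e_1\Gamma_0$. As $e_1\Gamma_0 = e_1C$, we find
$$\Gamma_0 \otimes_C \Gamma_0 \simeq
\Gamma_0e_1 \otimes_B e_1C \otimes_C \Gamma_0 \simeq
\Gamma_0e_1 \otimes_B e_1\Gamma_0 \simeq \Gamma_0.$$
Hence tensor products and Hochschild homology of $\Gamma_0$-bimodules
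are the same over $C$ as over $\Gamma_0$. It follows that $\Lambda
\simeq C\langle \Gamma_1 \rangle$ and, by~(\ref{tensor}), that
$\HH(\Lambda/k)(m) \to \HH(\Gamma/k)(m)$ is an equivalence for $m
\geqslant 1$.

A $\Lambda$-module $N$ with $e_0N \simeq 0$ is the same as a
$B$-module $N$ together with a $C$-linear map $\Gamma_1 \otimes_C N
\to N$, where $C$ acts on $N$ through the projection $C \to B$. This
in turn is the same as a module over $B\langle M \rangle$, where
$$M = B \otimes_C \Gamma_1 \otimes_C B.$$
So $B\langle M \rangle$ is the derived quotient of $\Lambda$ by the
idempotent $e_0$. By Keller's localization theorem~\cite{keller}, the
cofiber of the statement is $\HH(B\langle M \rangle/k)(m)$.

As a left $C$-module, $B$ is $Ce_1$, and as a right $C$-module, it is
the cofiber of $e_1Ce_0 \otimes_k e_0C \to e_1C$. Therefore $M$ is
the cofiber of the composition map
$$\RHom(\cO,\mathcal{G}) \otimes_k \RHom(\mathcal{G},L) \to
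\RHom(\mathcal{G},\mathcal{G} \otimes L).$$
The functor $R\Gamma(X \times X,(\mathcal{G}^{\vee} \boxtimes
\mathcal{G}) \otimes -)$ is an equivalence from the derived category
of $X \times X$ to that of $B$-bimodules. Under it, convolution
corresponds to the tensor product over $B$, and the cohomology of the
restriction to the diagonal corresponds to $\HH(B/k;-)$;
see~\cite[Sect.~8]{toen}. The bimodule $M$ corresponds to the cofiber
of $L \boxtimes \cO \to \Delta_*L$, which is $\Sigma\,\cI \otimes (L
\boxtimes \cO)$. We conclude that
$$\HH(B/k;M^{\otimes_B m}) \simeq
\Sigma^m R\Gamma(X^m,\cI_m \otimes L^{\boxtimes m}).$$
This is $m$-connective by condition (ii), and~(\ref{tensor})
completes the proof.
\end{proof}

\section{Modules over $T(k)$}\label{sect:modules}

From now on, $\kappa$ has characteristic $p > 0$. By a \emph{module}
we mean a module over $T(k)$ in genuine $\T$-spectra, where a map is
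an equivalence if it is one on $C_{p^s}$-fixed points for all $s
\geqslant 0$. All modules are $p$-local. We write $[-,-]$ for maps in
the homotopy category of modules, which is idempotent complete. A
\emph{cell} is a module $\Sigma^aP_u$ with $a \in \Z$, where
$$P_u = T(k) \wedge (\T/C_{p^u})_+, \qquad
[\Sigma^aP_u,Z] = \pi_a(Z^{C_{p^u}}).$$
A module is \emph{built from} a given class of modules if it is
obtained from members of the class by finitely many extensions. If
$p^u$ is the $p$-part of $f$, then $\T/C_{p^u} \to \T/C_f$ is a
$p$-local equivalence on all $C_{p^s}$-fixed sets, so that $T(k)
\wedge (\T/C_f)_+ \simeq P_u$.

Let $\Phi Z$ be the geometric $C_p$-fixed points of $Z$, regarded as
a $\T$-spectrum through the isomorphism $\T \to \T/C_p$. The
cyclotomic structure $\Phi T(k) \simeq T(k)$ makes $\Phi$ an exact
functor from modules to modules. There is a natural cofiber
sequence~\cite[Sect.~2]{hm}
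\begin{equation}\label{fundamental}
Z_{hC_{p^u}} \to Z^{C_{p^u}} \xto{R} (\Phi Z)^{C_{p^{u-1}}}.
\end{equation}
In particular, a map $g$ of modules is an equivalence if $\Phi^sg$ is
an equivalence of underlying spectra for all $s \geqslant 0$.

Throughout this section, we fix $m = p^rd$ with $d$ prime to $p$, and
we put $m_u = m/p^u$ for $0 \leqslant u \leqslant r$. We call a
module \emph{low} if it is built from cells $\Sigma^aP_u$ with $u
\leqslant r$ and $a < m_u$. We call a module $Z$ \emph{high} if the
underlying spectrum of $\Phi^sZ$ is $m_s$-connective for $0 \leqslant
s \leqslant r$. The latter is the condition that defines slice
connectivity in~\cite{hy}, and the arguments below follow the pattern
of Bondarko's theory of weight structures~\cite{bondarko}.

Let $1 \leqslant e \leqslant j$ and $u \geqslant 0$, and let $b$,
$\varepsilon$, and $\lambda = \lambda_u(e,j)$ be as in the
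introduction. We define
$$Z_u(e,j) = \begin{cases}
\Sigma^jS^{\lambda} \wedge P_u & \text{if $\varepsilon = 0$ or
$u < b$,} \cr
\Sigma^jS^{\lambda} \wedge \operatorname{cofiber}(P_{u-b} \to P_u) &
\text{if $\varepsilon = 1$ and $u \geqslant b$,}
\end{cases}$$
where the map is induced by the projection $\T/C_{p^{u-b}} \to
\T/C_{p^u}$. We refer to these as the first and the second case. Note
that $b \geqslant 1$, and that $u \geqslant b$ if and only if $p^ue >
j$.

\begin{prop}\label{schanuel}Let $P$ be a finite wedge of cells
$\Sigma^jP_u$ with $u \leqslant r$, and let $P \to E$ be a map to a
high module whose fiber is low. Then $E$ is a finite wedge of modules
$Z_u(m_u,j)$ with $u \leqslant r$ and $j \geqslant m_u$. The
multiplicities are uniquely determined by $E$. For $j > m_u$, the
multiplicity of $Z_u(m_u,j)$ in $E$ is that of $\Sigma^jP_u$ in $P$.
\end{prop}

\begin{lemma}\label{orthogonal}If $N$ is low and $Z$ is high, then
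$[N,Z] = 0$.
\end{lemma}

\begin{proof}By~(\ref{fundamental}), $Z^{C_{p^u}}$ is an iterated
extension of homotopy orbit spectra of $\Phi^sZ$ with $s \leqslant
u$. So it is $m_u$-connective.
\end{proof}

\begin{lemma}\label{models}(i) The underlying spectrum of $Z_u(e,j)$
is $p^ue$-connective. Moreover, $\Phi Z_u(e,j) \simeq Z_{u-1}(e,j)$
for $u \geqslant 1$, and $\Phi Z_0(e,j) \simeq 0$. In particular,
$Z_u(m_u,j)$ is high.

(ii) The fiber of the canonical map $\Sigma^jP_u \to Z_u(m_u,j)$ is
built from cells $\Sigma^aP_s$ with $s < u$ and $a < m_s$.

(iii) The modules $Z_u(m_u,j)$ are pairwise non-isomorphic, and their
endomorphism rings are local.
\end{lemma}

\begin{proof}(i) In the first case, $j + \dim_{\R}\lambda \geqslant
p^ue$. In the second case, $j + \dim_{\R}\lambda = p^ue - 1$, and the
mapping cone of a map of circles is connected. The formula for $\Phi$
follows by taking $C_p$-fixed sets of $S^{\lambda}$ and of the
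circles.

(ii) The fiber of $\Sigma^jP_u \to \Sigma^jS^{\lambda} \wedge P_u$ is
$\Sigma^jT(k) \wedge (S(\lambda) \times_{C_{p^u}} \T)_+$, where
$S(\lambda)$ is the unit sphere. An equivariant triangulation of
$S(\lambda)$ builds it from cells $\Sigma^aP_s$ with
$\lambda^{C_{p^s}} \neq 0$, so that $s < u$, and with $a < j +
\dim_{\R}\lambda^{C_{p^s}} \leqslant m_s$. This settles the first
case. In the second case, we compose with a map whose fiber is
$\Sigma^jS^{\lambda} \wedge P_{u-b}$. That module is built from cells
$\Sigma^aP_s$ with $s \leqslant u - b$ and $a \leqslant j +
\dim_{\R}\lambda^{C_{p^s}} = m_s - 1$.

(iii) The module $Z = Z_u(m_u,j)$ determines $u$ as the largest
integer with $\Phi^uZ \not\simeq 0$, and then $\Phi^uZ \simeq
\Sigma^jP_0$ determines $j$. Smashing with $\Sigma^jS^{\lambda}$ does
not change endomorphism rings. Since $C_{p^u}$ acts trivially on the
circle $\T/C_{p^u}$, we have
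$$\End(P_u) = \pi_0(T(k)^{C_{p^u}}) = W_{u+1}(k)$$
by~\cite[Thm.~F]{hm}. This ring is local, because $k$ is local with
residue characteristic $p$. This settles the first case.

Let $Z$ be the cofiber of $g \colon P_{u-b} \to P_u$. The group
$C_{p^{u-b}}$ acts trivially on both circles, so composition with $g$
is a bijection $\End(P_{u-b}) \to [P_{u-b},P_u]$. Hence there is a
unique ring homomorphism $\rho \colon \End(P_u) \to \End(P_{u-b})$
with $g\rho(x) = xg$. As $[P_u,\Sigma P_{u-b}] = 0$, every
endomorphism $\theta$ of $Z$ lifts to some $x \in \End(P_u)$, and then
$(\rho(x),x,\theta)$ is a map of triangles. If $x$ is a unit, then so
is $\theta$. If not, then $1-x$ is a unit, and so is $1 - \theta$.
\end{proof}

We abbreviate $H_u = Z_u(m_u,m_u)$, and we let $\mathcal{H}$ be the
class of finite wedges of the modules $H_0,\dots,H_r$.

\begin{lemma}\label{factor}If $N$ is low and $Z$ is high, then every
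map $\Sigma N \to Z$ factors through a module in $\mathcal{H}$.
\end{lemma}

\begin{proof}By Lemma~\ref{models}, $H_u$ is high and
$\Sigma^{-1}H_u$ is low. Part (ii) of that lemma also shows, by
induction on $u$, that for $a \leqslant m_u$ the cell $\Sigma^aP_u$
is built from modules $\Sigma^{-i}H_s$ with $i \geqslant 0$. So
$\Sigma N$ is built from low modules and modules in $\mathcal{H}$. By
Lemma~\ref{orthogonal}, a cofiber sequence $H \to W \to W'$ with $H
\in \mathcal{H}$ splits if $W'$ is low or belongs to $\mathcal{H}$. We
may therefore reorder the extensions and obtain a cofiber sequence
$N' \to \Sigma N \to H$ with $N'$ low and $H \in \mathcal{H}$. The
lemma follows, since $[N',Z] = 0$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{schanuel}]Let $E'$ be obtained from
$P$ by replacing each summand $\Sigma^jP_u$ by $Z_u(m_u,j)$ if $j
\geqslant m_u$, and by zero otherwise. By Lemma~\ref{models}, $E'$ is
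high and the fiber of $P \to E'$ is low. By Lemma~\ref{orthogonal},
there are maps $\alpha \colon E' \to E$ and $\beta \colon E \to E'$
under $P$. The map $1 - \alpha\beta$ vanishes on $P$, so it factors
through the suspension of a low module, and hence through some $H \in
\mathcal{H}$. Thus $E$ is a retract of $E' \vee H$. In the same way,
$E'$ is a retract of $E \vee H'$ for some $H' \in \mathcal{H}$. In
view of Lemma~\ref{models}(iii), the Krull-Schmidt theorem now gives
all the assertions.
\end{proof}

To count the summands $H_u$, we use an Euler characteristic. Let
$\mathcal{C}$ be the triangulated category of modules built from the
cells $\Sigma^aP_u$ with $u \leqslant r$.

\begin{lemma}\label{euler}There is a homomorphism $\chi \colon
K_0(\mathcal{C}) \to \Z$ with $\chi(P_u) = 1$ for all $u \leqslant
r$. Its value on $Z_u(m_u,j)$ is $(-1)^j$ if $j \geqslant m$ or $j
\equiv m \bmod 2$, and zero otherwise.
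\end{lemma}

\begin{proof}The class $\mathcal{H}$ generates $\mathcal{C}$, it is
closed under retracts, and $[H,\Sigma^iH'] = 0$ for $H,H' \in
\mathcal{H}$ and $i > 0$. Under these conditions, $K_0(\mathcal{C})$
is the split Grothendieck group of $\mathcal{H}$
by~\cite[Thms.~4.3.2, 5.3.1]{bondarko}. So it is free of rank $r+1$,
and the generators $P_0,\dots,P_r$ form a basis. This defines $\chi$.

If $K$ is a finite pointed $\T$-CW-complex whose isotropy groups away
from the base-point have order dividing $m$, then $\chi(T(k) \wedge
K)$ is the reduced Euler characteristic of $K/\T$. The space
$S^{\lambda}/C_{p^s}$ is a rational homology sphere of even
dimension, so $\chi(S^{\lambda} \wedge P_s) = 1$. Hence
$\chi(Z_u(m_u,j))$ is $(-1)^j$ in the first case and zero in the
second. The second case occurs exactly when $j < m$ and $j \not\equiv
m \bmod 2$, because $j < m$ implies $u \geqslant 1$ and hence $m
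\equiv pm_u \bmod 2$.
\end{proof}

\section{Topological Hochschild homology}\label{sect:thh}

For a graded or multigraded $k$-algebra $S$, the module $T(S)$ is the
wedge of its weight pieces $T(S)(m)$. The cyclotomic structure gives
$\Phi T(S)(m) \simeq T(S)(m/p)$, which is understood to be zero if
$p$ does not divide $m$. Similarly, a multiplicative filtration of
$S$ induces a filtration of $T(S)$ with associated graded module
$T(\operatorname{gr}S)$. For these facts, see~\cite{brun}
and~\cite[App.~A]{ammn}, together with the comparison
in~\cite[Ch.~II]{ns}. The module $T(Y)$ is a finite limit formed from
an affine cover of $X$, so it inherits a weight decomposition. For $m
\geqslant 1$, we define $E(m)$ by the cofiber sequence
\begin{equation}\label{defE}
T(A)(m) \to T(Y)(m) \to E(m).
\end{equation}

\begin{prop}\label{thh}If $L$ is admissible, then there is an
equivalence of modules
$$E(m) \simeq \bigvee_{p^ue = m}\ \bigvee_{j \geqslant e}
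Z_u(e,j)^{\vee c(e,j)}.$$
\end{prop}

We keep the notation $m = p^rd$ and $m_u = m/p^u$. For a module $Z$,
we write $\HH(Z)$ for the non-equivariant base change $Z
\wedge_{T(k)} k$, so that $\HH(T(S)) = \HH(S/k)$. If the underlying
spectrum of $Z$ is bounded below, then it has the same connectivity
as $\HH(Z)$.

\begin{lemma}\label{cone}The module $T(A)(m)$ is low, and
$\chi(T(A)(m))$ is the coefficient of $t^m$ in $\sum_{f \geqslant 1}
(\varphi(f)/f)\log\Hilb(t^f)$.
\end{lemma}

\begin{proof}We give $A$ the increasing filtration with $k$ in degree
$0$ and all of $A$ in degree $1$. The associated graded ring is the
square-zero extension $k \oplus I$, and the induced filtration of
$T(A)(m)$ is finite. So we may assume that $I^2 = 0$.

A homogeneous basis of $I$ then presents $A$ as the algebra of a
pointed monoid, and $T(A)$ is the smash product of $T(k)$ with the
cyclic bar-construction of this monoid~\cite[Thm.~7.1]{hm}. In weight
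$m$, the latter is a finite wedge indexed by the cyclical words of
total weight $m$ in the basis elements. All products of basis
elements vanish, so a word of length $\ell$ and period $\ell/i$
contributes
$$S^{\R[C_{\ell}]-1} \wedge_{C_i} \T_+,$$
as in the proof of~\cite[Lemma~1.6]{axes}. Here $\ell \leqslant m$,
and $i$ divides $m$. The cells of this space with isotropy group
$C_f$ have dimension at most $\ell/f - 1 < m/f$. Hence $T(A)(m)$ is
low.

The reduced Euler characteristic of $S^{\R[C_{\ell}]-1}/C_i$ is the
average over $g \in C_i$ of $(-1)^{\ell/f-1}$, where $f$ is the order
of $g$. So we must sum $(-1)^{\ell/f-1}/\ell$ over all pairs of a word
of length $\ell$ and an element $g \in C_{\ell}$ that fixes it. There
are $\varphi(f)$ elements of order $f$, and the words that they fix
are the $f$th powers of the words of length $a = \ell/f$. The
generating function is therefore
$$\sum_{f \geqslant 1}\sum_{a \geqslant 1}
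\varphi(f)\frac{(-1)^{a-1}}{fa}(\Hilb(t^f)-1)^a =
\sum_{f \geqslant 1}\frac{\varphi(f)}{f}\log\Hilb(t^f).$$
This is the count that also gives Igusa's formula for the Euler
characteristic of cyclic homology~\cite{igusa}.
\end{proof}

\begin{lemma}\label{resolution}The module $T(Y)(m)$ is a finite wedge
of cells $\Sigma^jP_u$ with $u \leqslant r$. The cell $\Sigma^jP_u$
occurs $h_j(m_u) - h_j(m_u/p)$ times.
\end{lemma}

\begin{proof}We first map $T(Y)(m)$ to a module of Taylor
expansions. By Bertini's theorem (see~\cite{poonen} if $\kappa$ is
finite), there are $n$ hypersurfaces that cut out a smooth
zero-dimensional subscheme of $X_{\kappa}$. This subscheme meets
every component. Lifting the equations, we obtain a closed subscheme
$\Spec k' \subset X$ that is finite and \'etale over $k$. The
completion of $X$ along it is the formal spectrum of
$k'[[z_1,\dots,z_n]]$, and $L$ is trivial there. Let $S =
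k'[z_1,\dots,z_n,t]$, bigraded by the degrees in $z$ and in $t$. For
every $a$, we have a map $\Spec(S/(z)^a) \to Y$ that matches the
weight with the degree in $t$. Moreover, $T(S)$ and $T(S/(z)^a)$
agree in $z$-degrees less than $a$. So for any integer $N \geqslant
0$, we obtain maps
$$T(Y)(e) \to J(e) = \bigvee_{v \leqslant Ne} T(S)(v,e)$$
that are compatible with $\Phi$. Let $Q(e)$ be the cofiber.

Let $D_Y(e)$ and $D_J(e)$ be the reductions to $\kappa$ of
$\HH_*(T(Y)(e))$ and $\HH_*(J(e))$, which are finite free
$k$-modules. They are the global forms of weight $e$ on $Y_{\kappa}$,
by~(\ref{hkr}), and the forms on $S \otimes_k \kappa$ of bidegrees
$(v,e)$ with $v \leqslant Ne$. We regard them as complexes under the
de~Rham differential. A section of a vector bundle on $X_{\kappa}$
that vanishes to infinite order at a point of each component is zero.
So we may fix $N$ such that $D_Y(e) \to D_J(e)$ is injective for $e =
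m_0,\dots,m_r$, and we consider only these $e$. Then $\HH_*(Q(e))$ is
also finite free, with reduction $D_Q(e) = D_J(e)/D_Y(e)$.

We claim that for each of $D = D_Y, D_J, D_Q$, the inverse Cartier
operator is an isomorphism
\begin{equation}\label{cartier}
C^{-1} \colon D(e/p) \otimes_{\kappa,\mathrm{Frob}} \kappa \xto{\sim}
H^*(D(e)),
\end{equation}
where the left-hand side is zero if $p$ does not divide $e$. For
$D_J$, this is Cartier's theorem. For $D_Y$, Cartier's theorem gives
the corresponding statement for the complex of sheaves
$(\pi_*\Omega^*_{Y_{\kappa}/\kappa})(e)$. By admissibility, its terms
and its cohomology sheaves have no higher cohomology. By ascending
induction on the degree, neither do its sheaves of cycles and of
boundaries, so we may take global sections. The claim for $D_Q$
follows from the long exact sequence, since $H^*(D_Y(e)) \to
H^*(D_J(e))$ is now seen to be injective.

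Next we construct maps from cells to $J(m)$. By a \emph{symbol} of
weight $e = m_u$, we mean a tuple $\mu = (a_0,\dots,a_j)$ of
bihomogeneous elements of $S$ whose bidegrees add up to $(v,e)$ with
$v \leqslant Ne$. It defines a ring homomorphism $k[y_0,\dots,y_j]
\to S$. The part of $T(k[y_0,\dots,y_j])$ of multidegree
$(p^u,\dots,p^u)$ is $T(k) \wedge ((\T/C_{p^u})^{j+1})_+$, and the
fundamental class of the $l$th circle corresponds to the form
$y_l^{p^u-1}dy_l$; see~\cite{handbook}. By means of $(w,w_1,\dots,w_j)
\mapsto (w,ww_1,\dots,ww_j)$, this torus is the product of
$\T/C_{p^u}$ and a $j$-torus with trivial action. The top cell of the
latter splits off stably, and we obtain a map
$$g_{\mu} \colon \Sigma^jP_u \to J(m).$$
For $s \leqslant u$, the map $\Phi^sg_{\mu} \colon \Sigma^jP_{u-s} \to
J(m_s)$ is given by the same construction with $i = u-s$ in place of
$u$. It takes the two basis elements of $\HH_*(\Sigma^jP_i)$, up to
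sign, to
$$\omega_i(\mu) = a_0^{p^i}\prod_{l=1}^j a_l^{p^i-1}da_l, \qquad
\omega_i'(\mu) = \prod_{l=0}^j a_l^{p^i-1}da_l.$$
We have $d\omega_0 = \omega_0'$. Over $\kappa$, the forms
$\omega_{i+1}$ and $\omega_{i+1}'$ are closed, and they represent
$C^{-1}\omega_i$ and $C^{-1}\omega_i'$.

Let $D$ be $D_J$ or $D_Q$, and let $\mathcal{S}$ be a set of symbols
such that, for each $u$, the forms $\omega_0'(\mu)$ with $\mu \in
\mathcal{S}$ of weight $m_u$ are a basis of the boundaries in
$D(m_u)$. We claim that the wedge of the maps $g_{\mu}$ with $\mu \in
\mathcal{S}$ is an equivalence onto $J(m)$ or $Q(m)$, respectively. By
Nakayama's lemma, it is enough to show for every $s \leqslant r$ that
the forms $\omega_{u-s}(\mu)$ and $\omega_{u-s}'(\mu)$, for $\mu \in
\mathcal{S}$ of weight $m_u$ with $u \geqslant s$, are a basis of
$D(m_s)$. Those with $u = s$ give a basis of the boundaries and a
basis of the quotient by the cycles. Those with $u > s$ give a basis
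of the cohomology, by~(\ref{cartier}) and descending induction on
$s$. This proves the claim.

The forms $\omega_0'(\mu) = da_0 \cdots da_j$ span the boundaries in
$D_J$, and hence also those in $D_Q$. So we can choose such a set
$\mathcal{S}'$ for $D_Q$ and enlarge it to such a set $\mathcal{S}$
for $D_J$. Then $J(m)$ is the wedge of the cells indexed by
$\mathcal{S}$, and those indexed by $\mathcal{S}'$ map by an
equivalence to $Q(m)$. Hence the fiber $T(Y)(m)$ is equivalent to the
wedge of the remaining cells.

Let $g(u,j)$ be the multiplicity of $\Sigma^jP_u$. We apply
$\HH_j\Phi^s$ and compare ranks with~(\ref{hkr}). This gives
$$\sum_{u \geqslant s}\big(g(u,j) + g(u,j-1)\big) =
h_j(m_s) + h_{j-1}(m_s).$$
So $\sum_{u \geqslant s}g(u,j) = h_j(m_s)$, and the stated formula
follows.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{thh}]We have $\Phi^sE(m) \simeq
E(m_s)$, which is $m_s$-connective by Prop.~\ref{connective}. So
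$E(m)$ is high. By Lemmas~\ref{cone} and~\ref{resolution},
Prop.~\ref{schanuel} applies to the map $T(Y)(m) \to E(m)$. It gives
a decomposition of the stated form, with the stated multiplicities
for $j > e$. Applying $\Phi^u$, we see that the multiplicity of
$Z_u(e,e)$ in $E(p^ue)$ is that of $Z_0(e,e)$ in $E(e)$. So it does
not depend on $u$. Finally, the two lemmas and~(\ref{defE}) give
$\chi(E(m)) = \chi_m$. By Lemma~\ref{euler}, this is the recursion
that defines $c(m,m)$.
\end{proof}

\section{Topological cyclic homology}

In this section we derive Thm.~\ref{general} from Prop.~\ref{thh}.
The passage from topological Hochschild homology to topological
cyclic homology follows~\cite{hm} and~\cite[Sect.~2]{axes}. For a
module $Z$, we let $\TF(Z)$ be the $p$-completion of
$\operatorname{holim}_F Z^{C_{p^s}}$. By~(\ref{fundamental}), there is
a natural map
\begin{equation}\label{restriction}
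R \colon \TF(Z) \to \TF(\Phi Z),
\end{equation}
and if the underlying spectrum of $Z$ is $a$-connective, then its
fiber is $(a-1)$-connective.

\begin{lemma}\label{groups}For large $u$, the group
$\pi_{q+1}\TF(Z_u(e,j))$ is independent of $u$ and is isomorphic to
$G_q(e,j)$. It vanishes if $j > q$.
\end{lemma}

\begin{proof}The independence follows from Lemma~\ref{models}(i) and
the connectivity of~(\ref{restriction}).
By~\cite[Lemma~8.2]{hm}, there are equivalences
$$\TF(S^{\lambda} \wedge P_u) \simeq
\Sigma\big((T(k) \wedge S^{\lambda})^{C_{p^u}}\big)^{\wedge}_p,$$
and under these, the projection $P_{u-b} \to P_u$ induces $V^b$; see
also~\cite{handbook}. This identifies the group with $G_q(e,j)$. The
last assertion holds because the fixed point spectra of $T(k) \wedge
S^{\lambda}$ are connective.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{general}]The map $Y \to \Spec A$ is
proper, it is an isomorphism away from the vertex, and the preimage
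of the vertex is a nilpotent thickening of the zero section $X$. Land
and Tamme have proved that the fiber of the integral cyclotomic trace
satisfies cdh-descent~\cite[Cor.~3.6, Thm.~A.2]{lt}. Hence the trace
identifies the fiber of $K(A,I) \to K(Y,X)$ with the corresponding
fiber for topological cyclic homology. Since $k$ is regular, so is
$X$, and $K(Y,X) \simeq 0$ by homotopy invariance. We obtain
$$K_q(A,I,\Z_p) \cong \TC_{q+1}(E;p,\Z_p),$$
where $E$ is the cyclotomic spectrum $\bigvee_{m \geqslant 1}E(m)$.
For $\Fp$-algebras, the integral topological cyclic homology is
$p$-complete, so in that case $K(A,I)$ is $p$-complete as well.

The spectrum $E(m)^{C_{p^s}}$ is $\lceil m/p^s \rceil$-connective
by~(\ref{fundamental}). So the wedge over $m$ is also a product, and
$\TF(E) \simeq \prod_m \TF(E(m))$. The restriction map takes the
factor indexed by $m$ to the one indexed by $m/p$, and it vanishes on
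this factor if $p$ does not divide $m$. Therefore the fiber of $R -
\operatorname{id}$ is
$$\TC(E;p)^{\wedge}_p \simeq \prod_{p \nmid d}
\operatorname*{holim}_R \TF(E(p^rd)).$$
As $E(m)$ is $m$-connective, each of these towers is eventually
constant on each homotopy group. So $\pi_{q+1}$ of the factor indexed
by $d$ is $\pi_{q+1}\TF(E(p^rd))$ for large $r$. By Prop.~\ref{thh}
and Lemma~\ref{groups}, this is the sum of the groups
$G_q(e,j)^{\oplus c(e,j)}$ over all $e \leqslant j \leqslant q$ such
that $e/d$ is a power of $p$. Taking the product over $d$ gives the
theorem.
\end{proof}

\section{Regular $\Fp$-algebras}

Suppose now that $k$ is a regular $\Fp$-algebra. Hesselholt and
Madsen~\cite[Thm.~2.2.2]{hm2} have shown that for a complex
$\T$-representation $\lambda$,
\begin{equation}\label{ro}
\TR_{q-\lambda}^v(k;p) \cong \bigoplus_{i \geqslant 0}
W_s\Omega_k^{q-2i},
\end{equation}
where $s$ is the number of integers $0 \leqslant a < v$ with
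$\dim_{\C}\lambda^{C_{p^a}} \leqslant i$; see also~\cite{handbook}.
The $i$th summand consists of the multiples, by elements of
$W_v\Omega_k^*$, of a generator of the cyclic group
$\TR_{2i-\lambda}^v(\Fp;p) \cong \Z/p^s\Z$.

\begin{theorem}\label{drw}Let $k$ be a regular local $\Fp$-algebra,
and let $1 \leqslant e \leqslant j$. In the sums below, $l$ ranges
over the integers $l \geqslant j$ with $l \equiv j \bmod 2$.

(i) If $j \equiv pe \bmod 2$, then $G_q(e,j) \cong \bigoplus_l
W_{s(l,e)}\Omega_k^{q-l}$.

(ii) If $j \not\equiv pe \bmod 2$ and $b = s(j,e)$, then there is a
long exact sequence
$$\cdots \to \bigoplus_l W_{s(l+1,e)-b}\Omega_k^{q-l} \xto{V^b}
\bigoplus_l W_{s(l+1,e)}\Omega_k^{q-l} \to G_q(e,j) \to \cdots.$$
\end{theorem}

\begin{proof}We apply~(\ref{ro}) in degree $q-j$ to $\lambda =
\lambda_u(e,j)$ with $u$ large, and we put $l = j+2i$. The inequality
$\dim_{\C}\lambda^{C_{p^a}} \leqslant i$ says that $p^{u-a}e
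\leqslant l + \varepsilon$. It has $s(l+\varepsilon,e)$ solutions
with $0 \leqslant a \leqslant u$, and $b$ fewer with $0 \leqslant a
\leqslant u-b$. This proves (i), and it gives the terms of the
sequence in (ii).

It remains to identify the map. We claim that
$$V \colon \TR_{2i-\lambda}^{v}(\Fp;p) \to
\TR_{2i-\lambda}^{v+1}(\Fp;p)$$
is injective. It is induced on $C_{p^v}$-fixed points by smashing
$T(\Fp) \wedge S^{\lambda}$ with the composite
$$(C_{p^v}/C_{p^{v-1}})_+ \to (\T/C_{p^{v-1}})_+ \to S^0.$$
The first map attaches one cell along the difference of a generator
of $C_{p^v}$ and the identity. This difference acts by zero on
homotopy groups, because the action extends to $\T$. So the first map
induces an injection. The cofiber of the second map is
$S^{\C(p^{v-1})}$, and for $k = \Fp$ the groups~(\ref{ro}) vanish in
odd degrees. So the second map induces an injection in even degrees,
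and the claim follows.

If the source of $V$ is non-zero, then its image is the subgroup of
index $p$, which is also the image of $VF = p$. Hence $F$ is
surjective, and we may choose the generators in~(\ref{ro}) to be
compatible under $F$. By the projection formula, $V^b$ then acts on
each summand as the map $V^b$ of the de~Rham-Witt complex.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}]For a perfect field $k$, the
group $W_s\Omega_k^i$ is $W_s(k)$ if $i = 0$, and zero otherwise. The
map $V^b \colon W_{s-b}(k) \to W_s(k)$ is injective with cokernel
$W_b(k)$. So by Thm.~\ref{drw}, the group $G_q(e,j)$ vanishes unless
$q \geqslant j$ and $q \equiv j \bmod 2$. In that case, it is
$W_{s(q,e)}(k)$ if $j \equiv pe \bmod 2$, and $W_{s(j,e)}(k)$
otherwise. The theorem now follows from Thm.~\ref{general}.
\end{proof}

\begin{remark}For the coordinate axes in the plane, $\Hilb(t) =
(1+t)/(1-t)$, and $\chi_m$ is $1$ for $m$ even and $0$ for $m$ odd.
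For every $p$, the non-zero multiplicities are $c(2d,2d) = 1$ with
$d$ prime to $p$. So Thm.~\ref{drw}(i) gives the $p$-typical
decomposition of the group $\bigoplus_{m \geqslant
1}\mathbf{W}_m\Omega_k^{q-2m}$ found in~\cite{axes}.
\end{remark}

\begin{remark}\label{charzero}Let $k$ be a regular local
$\Q$-algebra, and let $L$ be admissible. Then Sect.~\ref{sect:hh}
applies as it stands. Sects.~\ref{sect:modules} and~\ref{sect:thh}
apply with $r = 0$ to modules up to underlying equivalence: the only
cells are the $\Sigma^jP_0$, and~(\ref{cartier}) is replaced by the
acyclicity of the de~Rham complexes in positive weights, which comes
from the Euler vector field. So $E(m)$ is the wedge of $c_0(m,j)$
copies of $\Sigma^jP_0$ for $j \geqslant m$, where $c_0(m,j) =
h_j(m)$ for $j > m$ and $\sum_j(-1)^jc_0(m,j) = \chi_m$. The fiber of
the trace to negative cyclic homology over $\Q$ satisfies
cdh-descent~\cite{lt}, so $K_q(A,I) \cong \pi_{q+1}(E^{h\T})$. Hence
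$$K_q(A,I) \cong \bigoplus_{1 \leqslant m \leqslant j \leqslant q}
(\Omega_k^{q-j})^{\oplus c_0(m,j)}.$$
For the cone over a conic, this is $\Omega_k^{q-1} \oplus
\Omega_k^{q-3} \oplus \cdots$, in agreement with~\cite{chww}.
\end{remark}

\begin{remark}Our theorems do not cover line bundles that fail to be
admissible. Suppose that $L$ satisfies only condition (i) of
Def.~\ref{admissible}. Then Lemmas~\ref{cone} and~\ref{resolution}
still show that $E(m)$ is built from finitely many cells and has
Euler characteristic $\chi_m$, but $E(m)$ need not be high. It would
be interesting to know which further invariants of $(X,L)$ the
$K$-groups detect in this case.
\end{remark}

\begin{thebibliography}{99}

\bibitem{agh}V.~Angeltveit, T.~Gerhardt, and L.~Hesselholt, \emph{On
the $K$-theory of truncated polynomial algebras over the integers},
J.~Topol. \textbf{2} (2009).

\bibitem{ammn}B.~Antieau, A.~Mathew, M.~Morrow, and T.~Nikolaus,
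\emph{On the Beilinson fiber square}, Duke Math.~J. \textbf{171}
(2022).

\bibitem{bondarko}M.~V. Bondarko, \emph{Weight structures vs.\
$t$-structures; weight filtrations, spectral sequences, and complexes
(for motives and in general)}, J.~$K$-Theory \textbf{6} (2010).

\bibitem{brun}M.~Brun, \emph{Filtered topological cyclic homology and
relative $K$-theory of nilpotent ideals}, Algebr. Geom. Topol.
\textbf{1} (2001).

\bibitem{chww}G.~Corti\~nas, C.~Haesemeyer, M.~E. Walker, and
C.~Weibel, \emph{$K$-theory of cones of smooth varieties},
J.~Algebraic Geom. \textbf{22} (2013).

\bibitem{fujita}T.~Fujita, \emph{Vanishing theorems for semipositive
line bundles}, Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes
in Math., vol. 1016, Springer, 1983.

\bibitem{handbook}L.~Hesselholt, \emph{$K$-theory of truncated
polynomial algebras}, Handbook of $K$-theory, Springer, 2005.

\bibitem{axes}L.~Hesselholt, \emph{On the $K$-theory of the
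coordinate axes in the plane}, Nagoya Math.~J. \textbf{185} (2007).

\bibitem{hm}L.~Hesselholt and I.~Madsen, \emph{On the $K$-theory of
finite algebras over Witt vectors of perfect fields}, Topology
\textbf{36} (1997).

\bibitem{hm2}L.~Hesselholt and I.~Madsen, \emph{On the $K$-theory of
nilpotent endomorphisms}, Homotopy methods in algebraic topology,
Contemp. Math., vol. 271, Amer. Math. Soc., 2001.

\bibitem{hn}L.~Hesselholt and T.~Nikolaus, \emph{Algebraic $K$-theory
of planar cuspidal curves}, $K$-theory in algebra, analysis and
topology, Contemp. Math., vol. 749, Amer. Math. Soc., 2020.

\bibitem{hy}M.~A. Hill and C.~Yarnall, \emph{A new formulation of the
equivariant slice filtration with applications to $C_p$-slices},
Proc. Amer. Math. Soc. \textbf{146} (2018).

\bibitem{igusa}K.~Igusa, \emph{Cyclic homology and the determinant of
the Cartan matrix}, J.~Pure Appl. Algebra \textbf{83} (1992).

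\bibitem{im}S.~P. Inamdar and V.~B. Mehta, \emph{Frobenius splitting
of Schubert varieties and linear syzygies}, Amer. J.~Math.
\textbf{116} (1994).

\bibitem{keller}B.~Keller, \emph{Invariance and localization for
cyclic homology of DG algebras}, J.~Pure Appl. Algebra \textbf{123}
(1998).

\bibitem{kl}A.~Kuznetsov and V.~A. Lunts, \emph{Categorical
resolutions of irrational singularities}, Int. Math. Res. Not.
(2015).

\bibitem{lt}M.~Land and G.~Tamme, \emph{On the $K$-theory of
pullbacks}, Ann. of Math. \textbf{190} (2019).

\bibitem{lt2}M.~Land and G.~Tamme, \emph{On the $K$-theory of
pushouts}, arXiv:2304.12812.

\bibitem{ns}T.~Nikolaus and P.~Scholze, \emph{On topological cyclic
homology}, Acta Math. \textbf{221} (2018).

\bibitem{poonen}B.~Poonen, \emph{Bertini theorems over finite
fields}, Ann. of Math. \textbf{160} (2004).

\bibitem{speirs}M.~Speirs, \emph{On the $K$-theory of coordinate axes
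in affine space}, arXiv:1901.08550.

\bibitem{srinivas}V.~Srinivas, \emph{$K_1$ of the cone over a curve},
J.~Reine Angew. Math. \textbf{381} (1987).

\bibitem{toen}B.~To\"en, \emph{The homotopy theory of dg-categories
and derived Morita theory}, Invent. Math. \textbf{167} (2007).

\end{thebibliography}

\end{document}
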